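# Failure of semi-positivity for log canonical families in positive characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every algebraically closed field of characteristic $p>0$ we construct a family $f:X\to\mathbb P^1$ of normal, log canonical, canonically polarized $8$-folds such that $\omega_{X/\mathbb P^1}$ is a line bundle and $f_*\omega_{X/\mathbb P^1}^m$ is not nef for any $m\ge1$. Thus Fujino's semi-positivity theorem for stable families is false in every positive characteristic, which answers a question of Patakfalvi. In higher dimensions the fibers can be chosen smoothable, with hypersurface singularities. We also find complete curves of limits of smoothable stable varieties on which the CM degree is zero and all of Kollár's determinant line bundles are negative.

## 1. Introduction

A *stable variety* is a projective, semi-log canonical (slc) variety with ample canonical class. In characteristic zero, Fujino [Fuj18] proved that $f_*\omega_{X/Y}^{[m]}$ is nef for every family $f:X\to Y$ of stable varieties over a projective curve and all large, divisible $m$. By Kollár's method [Kol90], it follows that $\lambda_m=\det f_*\omega^{[m]}_{X/Y}$ is ample on the moduli space for such $m$. The CM line bundle, whose degree on a family of $n$-folds over a curve is $K_{X/Y}^{n+1}$, is ample as well [PX17].

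In characteristic $p$, nefness fails for $m=1$ [MB81]. Raynaud's fibrations [Ray78] cause further failures of positivity, but their fibers are cuspidal, hence not slc. For large $m$, Patakfalvi [Pat14] proved nefness when the fibers are sharply $F$-pure and the index is prime to $p$; see [Eji17] for extensions. He later treated all families of stable surfaces for $p>5$ [Pat17]. The introduction of [Pat14] expresses the hope that $F$-purity can be weakened to semi-log canonicity. Section 5 of that paper asks whether there is instead an slc family for which nefness fails for all $m\gg0$.

We show that such families exist for every $p$, in a dimension that does not depend on $p$.

### 1.1. Results: pushforwards

We work over an algebraically closed field $k$ of characteristic $p>0$.

**Theorem 1.1.** *For every $n\ge 8$ there is a flat, projective morphism $f:X\to\mathbb P^1$ such that*

1. *every fiber is a normal, log canonical variety of dimension $n$,*
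2. *$\omega_{X/\mathbb P^1}$ is an $f$-ample, globally generated line bundle, and*
3. *for every $m\ge1$, the vector bundle $f_*\omega^m_{X/\mathbb P^1}$ has $\mathcal O_{\mathbb P^1}(-1)$ as a quotient.*

By [Pat14], no fiber of $f$ is sharply $F$-pure. If the dimension may grow with $p$, the same failure occurs for smoothable Gorenstein varieties.

**Theorem 1.2.** *There is a flat, projective family $f:X\to\mathbb P^1$ of normal, log canonical varieties with hypersurface singularities and ample canonical bundle, such that every fiber deforms to a smooth canonically polarized variety, and $f_*\omega^m_{X/\mathbb P^1}$ has $\mathcal O_{\mathbb P^1}(-1)$ as a quotient for every $m\geq1$.*

### 1.2. Results: polarizations of the moduli space

Kollár [Kol23] discovered that in characteristic $p$ the canonical limit of a family of stable varieties need not be $S_2$. He suggested that a proper moduli theory should therefore admit fibers that are stable only after normalization. The next theorem shows that none of the usual line bundles can polarize such a moduli space, even on the closure of the locus of smooth varieties.

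Let $F$ be the blow-up of a point of $\mathbb P^2$, with exceptional curve $\Sigma$.

**Theorem 1.3.** *For some $n$ there is a flat, projective morphism $f:X\to F$ of relative dimension $n$, with an $f$-ample line bundle $L$, having the following properties.*

1. *The fibers over $F\setminus\Sigma$ are normal, Gorenstein, stable varieties that deform to smooth canonically polarized varieties.*
2. *Let $\Gamma\to F$ be a morphism from a smooth curve whose image is not contained in $\Sigma$. Then $X_\Gamma$ is normal, $\omega_{X_\Gamma/\Gamma}\cong L_\Gamma$, and $(X_\Gamma,X_t)$ is log canonical for every closed point $t\in\Gamma$. Thus the fibers over $\Sigma$ are the canonical limits of the varieties in (1).*
3. *The fibers over $\Sigma$ are reduced but not $S_2$. They all have the same normalization, which is a stable variety.*
4. *$(L|_{X_\Sigma})^{n+1}=0$, and $\deg (f_\Sigma)_*(L^m|_{X_\Sigma})<0$ for every $m\ge1$.*

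In characteristic $2$ this already happens for stable threefolds.

**Theorem 1.4.** *If $p=2$, there is a flat, projective family $f:X\to\mathbb P^1$ of stable threefolds in which each isomorphism class occurs finitely many times, such that $\omega^{[2]}_{X/\mathbb P^1}$ is a line bundle, $K_{X/\mathbb P^1}^4=0$, and $\deg f_*\omega^{[2j]}_{X/\mathbb P^1}<0$ for every $j\geq1$.*

These theorems concern the standard polarizations. They do not assert that the moduli spaces are non-projective.

### 1.3. Idea of the proof

Let $A$ be the square of a supersingular elliptic curve. It carries a pencil of vector fields $\partial_c$, $c\in\mathbb P^1$, with $\partial_c^p=0$. The cotangent vectors killed by $\partial_c$ form the bundle $\mathcal O(-1)$. This is the source of negativity in Moret-Bailly's example [MB81]. In his family of quotients the relative canonical bundle has degree $p-1$ along the zero section, and its powers cancel the negativity.

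We keep the negative bundle and remove this compensating degree. Take a variety $V$ with a vector field $\partial$ that satisfies $\partial^p=0$ and vanishes at a point $v_0$. Divide $A\times V$ by $\tau\partial_c+\partial$, where $\tau$ is a parameter. Invariant functions restrict to $\partial_c$-invariant functions on $A\times\{v_0\}$, and this persists in the limit $\tau\to0$. So the limit remembers $c$, although its normalization, and with it the canonical class, does not. This gives Theorem 1.3. For Theorem 1.1 we move $\tau$ into the fibers: it becomes a function on a surface with a simple elliptic point, along which the relative canonical class has degree zero.

For fixed $c$, this is the kind of degeneration used by Kollár [Kol23] and Posva [Pos25] to produce non-$S_2$ limits. The use of simple elliptic singularities to keep the dimension independent of $p$ also comes from [Kol23]. The new steps are to vary the direction of degeneration in a complete family, and to place the resulting limits inside normal stable varieties.

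### 1.4. Notation

Varieties are integral. Subscripts denote base change, and we often omit pullbacks of line bundles from the notation. For a scheme over $\mathbb P^1$, $\Phi$ is the class of a fiber. The log discrepancy of a prime divisor $G$ over a pair $(X,\Delta)$ is $\operatorname{ld}(G;X,\Delta)$. The pair is log canonical (lc) if all these numbers are non-negative. We use slc in the sense of [Kol13, Chapter 5]. As in [Pat14], $\omega_{X/Y}^{[m]}$ is the pushforward of $\omega^m$ from the relative Gorenstein locus. Resolution of singularities is not used.

### 1.5. Organization

Section 2 gives a criterion for a negative quotient and two criteria for log canonicity. Section 3 contains the main construction and proves Theorems 1.1 and 1.2. Theorems 1.3 and 1.4 are proved in Section 4. Section 5 lists what remains open.

## 2. Background

### 2.1. The Moret-Bailly pencil

Fix a supersingular elliptic curve $E$ with Frobenius morphism $E\to E'$. Put $A=E\times E$, $A'=E'\times E'$, $\mathcal N=\mathcal O_{E'}(3\cdot 0)$ and $\Theta=\mathcal N\boxtimes\mathcal N$. Let $\partial_1,\partial_2$ be nonzero invariant vector fields on the two factors of $A$. They commute and satisfy $\partial_i^p=0$.

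The vector fields $\partial_c=c_1\partial_1+c_2\partial_2$ span a copy of $\mathcal O_{\mathbb P^1}(-1)$. Dividing $A\times\mathbb P^1$ by the corresponding subgroup scheme of height one gives an abelian scheme $\mathcal A\to\mathbb P^1$ and isogenies
$$A\times\mathbb P^1\longrightarrow\mathcal A\longrightarrow A'\times\mathbb P^1 .$$
Let $\Xi\subset\mathcal A$ be the kernel of the second isogeny. The Frobenius kernel of $A$ is $\operatorname{Spec}k[u_1,u_2]/(u_1^p,u_2^p)$, with $\partial_i=\partial/\partial u_i$. Its $\partial_c$-invariant functions are generated by $c_2u_1-c_1u_2$. Hence, as a sheaf on $\mathbb P^1$,
$$\mathcal O_\Xi=\mathcal O\oplus\mathcal O(-1)\oplus\dots\oplus\mathcal O(1-p).$$

**Lemma 2.1.** *Let $f:X\to\mathbb P^1$ be flat and projective. Let $r:X\to\mathcal A$ and $i:\Xi\to X$ be morphisms over $\mathbb P^1$ such that $r\circ i$ is the inclusion. Let $L$ be a line bundle on $X$, and suppose that $L\otimes r^*\Theta^{-1}$ has a section $s$ with $i^*s$ nowhere zero. Then $f_*L^m$ surjects onto $\mathcal O(-1)$ for every $m\ge1$.*

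*Proof.* Since $\Xi$ maps to the origin of $A'$, the section $s$ gives $i^*L\cong\Theta|_\Xi\cong\mathcal O_\Xi$. Write $g:\mathcal A\to\mathbb P^1$ for the projection, and consider
$$g_*\Theta^m\xrightarrow{\ s^m r^*\ } f_*L^m\xrightarrow{\ i^*\ }\mathcal O_\Xi\longrightarrow\mathcal O\oplus\mathcal O(-1).$$
On each fiber of $g$, the composition is restriction to a subscheme of length two. There $\Theta$ is the cube of an ample line bundle, so $\Theta^m$ is very ample and has no higher cohomology [Mum70, §§16–17]. By cohomology and base change the composition is surjective. ∎

### 2.2. Quotients by vector fields

We recall the Rudakov–Shafarevich formula [RS76]; see [Pos23] for its use in computing discrepancies.

Let $Z$ be a normal variety and $\delta$ a vector field with $\delta^p=0$ that vanishes at no point of codimension one. Let $\pi:Z\to M$ be the quotient, so $\mathcal O_M=\ker\delta$ and $M$ is normal. Near a smooth point where $\delta\ne0$ there are coordinates $u,t_2,\dots,t_n$ with $\delta=\partial/\partial u$. Then $u^p,t_2,\dots,t_n$ are coordinates on $M$. The rule
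$$\iota(du\wedge dt)=d(u^p)\wedge dt$$
does not depend on these coordinates, and it identifies invariant top forms on $Z$ with top forms on $M$. Multiplying $\delta$ by an invariant unit $\lambda$ multiplies $\iota$ by $\lambda^{1-p}$. So if $\delta$ is only a local generator of a line bundle $\mathfrak g$ on $M$, then
$$\omega_M\cong(\pi_*\omega_Z)^\delta\otimes\mathfrak g^{1-p}.\tag{2.1}$$
For example, $K_{\mathcal A/\mathbb P^1}\sim(p-1)\Phi$.

**Lemma 2.2.** *Assume that $K_M$ is Cartier, and let $\Delta$ be an effective Cartier divisor on $M$. Suppose that for every prime divisor $G$ over $Z$ there is a rational function $\varphi$ with $\operatorname{ord}_G\varphi\ge0$ and*
$$\operatorname{ld}(G;Z,\pi^*\Delta)\ge(p-1)\operatorname{ord}_G(\delta\varphi).$$
*Then $(M,\Delta)$ is lc.*

*Proof.* We have $K_Z=\pi^*K_M$. Every prime divisor $G'$ over $M$ is the image of a prime divisor $G$ on a normal birational model of $Z$. Let $\epsilon\in\{1,p\}$ be the ramification index.

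At a general point of $G$, the foliation spanned by $\delta$ is nonsingular and $p$-closed. So there are coordinates $v,t$ with $\delta=b\,\partial/\partial v$ for a rational function $b$, and $v^p,t$ are coordinates on the quotient. Choose a rational function $u$ with $\delta u=1$. Then
$$du\wedge dt=b^{-1}dv\wedge dt,\qquad d(u^p)\wedge dt=(\partial u/\partial v)^p\,d(v^p)\wedge dt=b^{-p}d(v^p)\wedge dt .$$
Comparing orders along $G$ gives
$$\epsilon\big(\operatorname{ld}(G';M,\Delta)-1\big)=\operatorname{ld}(G;Z,\pi^*\Delta)-1-(p-1)\operatorname{ord}_G b .$$
Since $\operatorname{ord}_Gb\le\operatorname{ord}_G(\delta\varphi)$, the right side is at least $-1$. ∎

### 2.3. Families of hypersurfaces

Bertini's theorem is not available for our inseparable morphisms. We use instead linear systems all of whose members have controlled singularities.

Call a form on $\mathbb P^N$ *mild* if, at each geometric singular point of its zero scheme, the quadratic part of the local equation is not a square. Here $0$ counts as a square. A mild hypersurface is reduced, and a mild plane curve is nodal. A vector space of forms is *mild* if all its nonzero members are.

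**Lemma 2.3.** *A general pencil of plane quartics is mild. For every $l$ there are an $N$ and a mild $l$-dimensional space of forms of degree $N+2$ on $\mathbb P^N$ whose nonzero members define normal hypersurfaces. These properties persist under extension of the ground field.*

*Proof.* Failure of mildness at a given point of $\mathbb P^2$ has codimension $4$. So non-mild quartics form a closed cone of codimension at least $2$.

On $\mathbb P^N$, call a form bad if its $2$-jet at some point is a product of two linear forms vanishing there, possibly zero. Such jets depend on at most $2N$ parameters. Hence bad forms make up a closed cone of codimension at least $\binom{N+2}{2}-3N$. For large $N$, a general $l$-dimensional subspace meets this cone only in $0$.

A form that is not bad is mild. It also defines a normal hypersurface. Otherwise its singular locus has a component of codimension at most two in $\mathbb P^N$. At a general point of that component the quadratic part involves at most two variables, so it factors. ∎

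**Lemma 2.4.** *Let $T$ be a normal variety with $K_T$ Cartier, and $\Delta$ an effective Cartier divisor on $T$. Let $P_1,\dots,P_l$ be a basis of a mild space of forms of degree $d$ on $\mathbb P^N$. Let $s_1,\dots,s_l$ be sections of a line bundle $\mathcal M$ on $T$, with base ideal $\mathfrak b\ne0$. Assume that*

- *$T$ is smooth or $\mathfrak b=\mathcal O_T$,*
- *$Z=\{\sum s_jP_j=0\}\subset T\times\mathbb P^N$ is a normal variety, and*
- *$\operatorname{ld}(G;T,\Delta)\ge\operatorname{ord}_G\mathfrak b$ for every prime divisor $G$ over $T$.*

*Then $\omega_Z\cong(\omega_T\otimes\mathcal M)\boxtimes\mathcal O(d-N-1)$, and $(Z,\Delta)$ is lc.*

*If $\mathfrak b=\mathcal O_T$ and the $P_j$ span a pencil of plane curves with reduced base locus, then the pair stays lc after adding the sections of $Z\to T$ given by the base points.*

When $\mathfrak b=\mathcal O_T$, the morphism $Z\to T$ is flat with reduced fibers. So $Z$ is normal as soon as the generic fiber is, by Serre's criterion.

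*Proof.* The formula for $\omega_Z$ is adjunction over the smooth locus of $T$, whose preimage contains all codimension one points of $Z$.

Take a divisorial valuation of $k(Z)$. Its restriction to $k(T)$ is trivial or divisorial. Suppose first that it is a multiple of $\operatorname{ord}_G$, with valuation ring $R$ and uniformizer $\varpi$. Divide $\sum s_jP_j$ by $\varpi^{\operatorname{ord}_G\mathfrak b}$. The resulting form $P$ defines a normal hypersurface $Z'\subset\mathbb P^N_R$ with mild special fiber $Z'_0$. Our valuation has a center on $Z'$. By the residue formula, $K_Z+\Delta$ pulls back to
$$K_{Z'}+\big(1-\operatorname{ld}(G;T,\Delta)+\operatorname{ord}_G\mathfrak b\big)Z'_0 .$$
The coefficient is at most $1$, so it suffices to show that $(Z',Z'_0)$ is lc.

At a geometric point of $Z'_0$, restrict the reduction of $P$ to a suitable plane. Its lowest order term is then $t_1$ or $t_1t_2$. Hence $(\varpi P)^{q-1}\notin\mathfrak m^{[q]}$ for every power $q$ of $p$, at every closed point of $Z_0'$ in $\mathbb P^N_R$. By Fedder's criterion $(Z',Z_0')$ is $F$-pure, and $F$-pure pairs are lc [HW02, Proposition 2.6 and Theorem 3.3].

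Along a base point section, $Z'$ is smooth over $R$, and the section and $Z'_0$ have simple normal crossings. This gives the last assertion. If the restricted valuation is trivial, the same argument applies with $R=k(T)$ and without $\varpi$. ∎

## 3. Failure of semi-positivity

### 3.1. Two varieties with a vector field

We need a normal projective variety $V$ with a vector field $\partial$ such that

- $\partial^p=0$,
- the zero locus of $\partial$ is non-empty, of codimension at least two, and
- the quotient $V_0$ has invertible canonical sheaf.

We fix a zero $v_0$ of $\partial$, and use two examples.

**Example A.** Choose a general pencil $\langle P_1,P_2\rangle$ of plane quartics. It is mild, its general member is smooth, and it has $16$ distinct base points. Choose $s_1,s_2\in H^0(E',\mathcal N)$ without common zeros, and put
$$C=\{s_1P_1+s_2P_2=0\}\subset E'\times\mathbb P^2 .$$
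Let $h$ be the pullback of $\mathcal O_{\mathbb P^2}(1)$, and let $e\subset C$ be the union of the base point sections. On $C$ we have $(P_1,P_2)=\rho\cdot(s_2,-s_1)$, where $\rho$ is an equation of $e$. Thus $\mathcal O_C(e)=h^4\otimes\mathcal N^{-1}$, and
$$\omega_{C/E'}=\mathcal N\otimes h,\qquad \omega_{C/E'}(e)=h^5.\tag{3.1}$$

Let $\widetilde C=E\times_{E'}C$, a normal surface, and let $\tilde e$ be the preimage of $e$. An invariant vector field on $E$ induces a nowhere vanishing vector field $\partial$ on $\widetilde C$, with quotient $C$.

Let $\widetilde C\to V\to\mathbb P^2$ be the Stein factorization. The first map contracts the $16$ components of $\tilde e$ and is an isomorphism elsewhere. The field $\partial$ descends to $V$. It vanishes exactly at the $16$ image points, because it is tangent to $\tilde e$ and functions from $V$ are constant on each component of $\tilde e$.

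The quotient $V_0$ is the Stein factorization of $C\to\mathbb P^2$. By (3.1), $\omega_{V_0}=h^5$, and $K_{\widetilde C}+\tilde e$ is the pullback of $K_V$.

**Example B.** Let $V=\mathbb P^{2p-1}$, with coordinates $x_1,\dots,x_p,y_1,\dots,y_p$, and let $\partial=\sum y_j\,\partial/\partial x_j$. The zero locus is $\{y_1=\dots=y_p=0\}$. If $\Omega$ is the Euler form and $\ell$ is any coordinate, then $\Omega/\ell^{2p}$ is invariant. By (2.1), $\omega_{V_0}$ is the pullback of $\mathcal O(-2)$ under the finite map from $V_0$ to the Frobenius twist $V^{(p)}$.

### 3.2. The family of quotients

Regard $\mathbb P^2$ as the space of lines spanned by the vector fields
$$\delta=a_1\partial_1+a_2\partial_2+a_3\partial$$
on $A\times V$. Let $F$ be the blow-up of $[0:0:1]$, with exceptional curve $\Sigma$ and ruling $c=[a_1:a_2]:F\to\mathbb P^1$. Let $H$ be the pullback of a line.

For a morphism $\beta:B\to F$, the line bundle $\mathfrak g=\beta^*\mathcal O(-H)$ acts by vector fields on $Z_B=A\times V\times B$. Near $\Sigma$ it has a local generator
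$$\delta=\tau\partial_c+\partial,$$
where $\tau$ is a local equation of $\Sigma$.

Let $M$ be the quotient of $Z_F$, and put $M_B=M\times_FB$. Functions killed by both $\partial_c$ and $\partial$ are killed by $\delta$. So $M$ is finite over $\mathcal A_F\times V_0$, where $\mathcal A_F=\mathcal A\times_{\mathbb P^1}F$.

**Proposition 3.1.**

1. *$M$ is flat over $F$. If $B$ is a variety and $\beta(B)\not\subset\Sigma$, then $M_B$ is the quotient of $Z_B$.*
2. *The morphism $M\to\mathcal A_F$ has a section lying over the image of $v_0$ in $V_0$.*
3. *There is a finite morphism $\nu:A\times V_0\times\Sigma\to M_\Sigma$ such that $\mathcal O_{M_\Sigma}\to\nu_*\mathcal O$ is injective, also on each fiber over $\Sigma$. It is an isomorphism away from the zero locus of $\partial$, and it is not an isomorphism on any fiber.*

*Proof.* Over $F\setminus\Sigma$ the action is free. There the quotient map is a torsor, and (1) is clear.

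Near $\Sigma$, work over a small affine open set $\operatorname{Spec}R\subset\mathcal A_F$. Its preimage in $A\times F$ has coordinate ring $\bigoplus_{i<p}Ru^i$, where $\partial_cu=1$. Let $S$ be the coordinate ring of an affine open subset of $V$. As a module over $k[\partial]/(\partial^p)$, it is a direct sum of Jordan blocks. Consider one block $J$, with basis $q,\partial q,\dots,\partial^{\ell-1}q$, where $\ell\le p$. For $0\le j<\ell$ put
$$\kappa_j=\sum_{i=0}^{\ell-1-j}(-1)^i\,\tau^{\ell-1-j-i}\,\frac{u^i}{i!}\,\partial^{\,j+i}q .$$
The sum for $\delta\kappa_j$ telescopes to $0$. The basis element $u^{\ell-1-j}\partial^{\ell-1}q$ occurs in $\kappa_j$ with unit coefficient, and it occurs in no other $\kappa_{j'}$. So the $\kappa_j$ are part of an $R$-basis of $\bigoplus_iRu^i\otimes J$.

An element $\sum u^i\varphi_i$, with $\varphi_i\in R\otimes J$, is invariant exactly when $(i+1)\tau\varphi_{i+1}=-\partial\varphi_i$ for all $i$. After inverting $\tau$ it is therefore determined by $\varphi_0$. The $u^0$-term of $\kappa_j$ is $\tau^{\ell-1-j}\partial^jq$, so the $\kappa_j$ span the invariants after inverting $\tau$. The quotient by their span is free. Hence they span the invariants before inverting $\tau$, and after any base change on which $\tau$ remains a nonzerodivisor. This proves (1).

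Since $\partial$ vanishes at $v_0$, the restriction of an invariant function to $A\times\{v_0\}\times F$ is killed by $\tau\partial_c$, hence by $\partial_c$. So this restriction is a function on $\mathcal A_F$, which gives (2).

Modulo $\tau$, the $\kappa_j$ are nonzero multiples of the elements $u^i\partial^{\ell-1}q$ with $i<\ell$. These are part of an $R/\tau$-basis of the functions on $A\times V_0\times\Sigma$. This gives $\nu$ and the injectivity in (3). On an affine open set where $\partial$ has no zeros, all blocks have length $p$, so these elements form the whole basis. Finally, by the proof of (2), the function $u$ does not descend to any fiber of $M_\Sigma$ near $v_0$. ∎

**Proposition 3.2.** *Let $B$ be a normal variety with $K_B$ Cartier and $\beta(B)\not\subset\Sigma$. Then $M_B$ is normal, and*
$$\omega_{M_B}\cong\omega_{V_0}\boxtimes\omega_B\big((p-1)H\big).$$
*Let $\Delta$ be an effective Cartier divisor with $(B,\Delta)$ lc. In Example B, assume also that $\dim B\le1$. Then $(M_B,\Delta)$ is lc.*

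*Proof.* Normality and the formula follow from Proposition 3.1(1) and (2.1). For the last claim we check the hypothesis of Lemma 2.2, locally on $B$. Let $G$ be a prime divisor over $Z_B$.

*Example A.* Taking the product with a smooth variety preserves log canonicity. So Lemma 2.4, applied to $T=A\times E\times B$, shows that $(A\times\widetilde C\times B,\tilde e+\Delta)$ is lc. This pair is a crepant model of $(Z_B,\Delta)$, so $\operatorname{ld}(G;Z_B,\Delta)\ge0$. The field $\delta$ has no zeros on $A\times\widetilde C\times B$. Hence there is a function $\varphi$, regular at the center of $G$ on this model, such that $\delta\varphi$ is a unit there.

*Example B.* Here $Z_B$ and $\Delta$ are smooth. If $\delta$ does not vanish at the center of $G$, argue as above. Otherwise the center lies over $\Sigma$ and over the zero locus of $\partial$. By symmetry we may use the chart $x_1=1$, where
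$$\delta(x_j)=y_j-x_jy_1\qquad(2\le j\le p).$$
These $p-1$ functions, together with $\Delta$, define a simple normal crossing divisor. Therefore
$$\operatorname{ld}(G;Z_B,\Delta)\ge\sum_{j=2}^p\operatorname{ord}_G\delta(x_j)\ge(p-1)\min_{2\le j\le p}\operatorname{ord}_G\delta(x_j).\qquad∎$$

The last computation, applied to $\partial$ on $V$, also shows that $V_0$ is lc in Example B.

### 3.3. A family of surfaces with a simple elliptic point

Let $F_3=F\times_{\mathbb P^1}F\times_{\mathbb P^1}F$, and let $H_j$ be the pullback of $H$ from the $j$-th factor. Let $\sigma\subset F_3$ be the section over $\mathbb P^1$ that projects to $\Sigma$ in every factor.

**Lemma 3.3.** *There is a divisor $B\subset F_3$, containing $\sigma$ and flat over $\mathbb P^1$, such that $K_{B/\mathbb P^1}\sim3(H_1+H_2+H_3)$ and every fiber $B_c$ is a normal, Gorenstein, lc surface. The first projection $\beta$ maps $B_c$ onto $F_c$.*

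*Proof.* On the $j$-th factor, let $\tau_j\in H^0(H_j-\Phi)$ be an equation of $\Sigma$. Let $w_j\in H^0(H_j)$ be an equation of a line missing $[0:0:1]$. Define $B$ by
$$\sum_{\substack{0\le b_1,b_2,b_3\le5\\ |b|\ge3}}\varphi_b\prod_{j=1}^3\tau_j^{b_j}w_j^{5-b_j}=0,\qquad \varphi_b\in H^0\big(\mathbb P^1,\mathcal O(|b|-3)\big)\ \text{general}.$$
Then $B\sim5\sum H_j-3\Phi$, while $K_{F_3/\mathbb P^1}\sim-2\sum H_j+3\Phi$. This gives the formula for $K_{B/\mathbb P^1}$.

The $\varphi_b$ with $|b|=3$ are general constants. So for every $c$, the tangent cone of $B_c$ at $\sigma(c)$ is the cone over a smooth cubic.

At any other point of the fiber $(\mathbb P^1)^3$, some $\tau_j$ is nonzero. The monomials divisible by $\tau_j^3$ then generate all $2$-jets along the fiber. Among these jets, the singular ones whose quadratic part does not define a smooth conic have codimension $5$. Since $\dim F_3=4$, they do not occur for general $\varphi_b$.

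Thus $B$ contains no fiber of $F_3$. Each singular point of $B_c$ is isolated and is resolved by one blow-up, with a smooth exceptional curve of discrepancy $0$ or $-1$. So $B_c$ is normal and lc. Being ample in $(\mathbb P^1)^3$, it is connected and dominates each factor. ∎

### 3.4. Proof of Theorem 1.1

Take $V$ from Example A and $B$ from Lemma 3.3, and put
$$X=M_B\times_{A'}(C\times C).$$
The morphisms $X\to M_B\to B\to\mathbb P^1$ are flat. Also $X$ is finite and surjective over $C\times C\times\mathbb P^2\times B$. So $f:X\to\mathbb P^1$ is flat and projective of relative dimension $8$.

The fiber over $c$ is $M_{B_c}\times_{A'}(C\times C)$. Since $\beta(B_c)=F_c\not\subset\Sigma$, Proposition 3.2 shows that $M_{B_c}$ is normal and lc. It dominates $A'$, so the two pulled back families of quartics have smooth generic fibers. Two applications of Lemma 2.4 show that $X_c$ is normal and lc.

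By Proposition 3.2 and (3.1), $\omega_{X/\mathbb P^1}$ is the pullback from $C\times C\times\mathbb P^2\times B$ of
$$(\mathcal N\otimes h)\boxtimes(\mathcal N\otimes h)\boxtimes\mathcal O(5)\boxtimes\mathcal O_B\big((p+2)H_1+3H_2+3H_3\big).\tag{3.2}$$
This line bundle is globally generated, and ample over $\mathbb P^1$.

Let $r:X\to\mathcal A$ be the natural morphism. The section in Proposition 3.1(2), together with $\sigma$, lifts $\Xi\subset\mathcal A$ to $M_B$. Choosing a point $x\in C\times C$ over the origin of $A'$ lifts it further to $i:\Xi\to X$. The image of $\Xi$ in $C\times C\times\mathbb P^2\times B$ is $\{x\}\times\{\text{a base point}\}\times\sigma$.

The bundle $\omega_{X/\mathbb P^1}\otimes r^*\Theta^{-1}$ is obtained from (3.2) by deleting the two copies of $\mathcal N$. Since the $w_j$ have no zeros on $\sigma$, it has a section with no zeros on $i(\Xi)$. Lemma 2.1 now gives (3).

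For $n>8$, multiply $X$ by a product of $n-8$ fixed smooth curves of genus two. ∎

### 3.5. Proof of Theorem 1.2

We construct a smooth family $Q\to\mathbb P^1$ and an ideal on it whose twist cancels the degree of $K_{Q/\mathbb P^1}$ along $\Xi$. Lemma 2.4 then turns this into a family of hypersurfaces.

*The ambient family.* Let $\mathcal E$ be the kernel of $\partial_c^2$ on the pushforward of $\mathcal O_{A\times\mathbb P^1}$ to $\mathcal A$. Locally it has basis $y=1$, $x=u$, where $\partial_cu=1$. So there is an exact sequence
$$0\to\mathcal O_{\mathcal A}\to\mathcal E\to\mathcal O_{\mathcal A}(\Phi)\to0 .$$
Put $U=u^p\in\mathcal O_{\mathcal A}$. It is part of a local coordinate system on each $\mathcal A_c$.

Set $n=p+1$ and $Q=\operatorname{Proj}\operatorname{Sym}(\mathcal E^{\oplus n}\oplus\mathcal O)$. Let $\xi$ be its tautological class and $x_j,y_j,w$ its fiber coordinates. Then
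$$K_{Q/\mathbb P^1}\sim(p-1+n)\Phi-(2n+1)\xi=2p\,\Phi-(2p+3)\xi .$$

The expressions $\gamma_j=x_j^p-Uy_j^p$ are multiplied by $\lambda^p$ when $u$ is replaced by $\lambda u+b$ with $\lambda,b\in\mathcal O_{\mathcal A}$. Hence they define global sections of $p\xi-p\Phi$. Let $\mathfrak a$ be the ideal they generate. Its zero set has codimension $n$ in each fiber $Q_c$, and contains the section $Q_0=\{x_j=y_j=0\text{ for all }j\}\cong\mathcal A$.

The sections $w^p$, $y_j^p$ and $\gamma_j\cdot H^0(p\Phi)$ generate $p\xi$. In particular $\xi$ is nef, so every positive combination of $\xi$ and $\Theta$ is ample over $\mathbb P^1$.

*Claim: $\operatorname{ld}(G;Q_c)\ge2\operatorname{ord}_G\mathfrak a$ for every prime divisor $G$ over $Q_c$.*

Let $Q'\to Q_c$ be the blow-up of $Q_0\cap Q_c$, with exceptional divisor $G_0$. Then $K_{Q'/Q_c}=(2p+1)G_0$ and $\mathfrak a\mathcal O_{Q'}=\mathfrak a'\cdot\mathcal O(-pG_0)$. Here $\mathfrak a'$ is the pullback of the ideal $(\gamma_1,\dots,\gamma_n)$ under the smooth morphism $Q'\to\operatorname{Proj}\operatorname{Sym}\mathcal E_c^{\oplus n}$.

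At a zero of $\mathfrak a'$ some $y_j$ is nonzero, so we may use the chart $y_1=1$. With $z_j=x_j-x_1y_j$ we have $\gamma_j=z_j^p+y_j^p\gamma_1$. Therefore
$$\mathfrak a'=(\gamma_1,z_2^p,\dots,z_n^p).$$
Since $d\gamma_1=-dU$, the functions $\gamma_1,z_2,\dots,z_n$ are part of a coordinate system. It follows that
$$\operatorname{ld}(G;Q')\ge\Big(1+\frac{n-1}p\Big)\operatorname{ord}_G\mathfrak a'=2\operatorname{ord}_G\mathfrak a'.$$
Adding the inequality $(2p+1)\operatorname{ord}_GG_0\ge2p\operatorname{ord}_GG_0$ proves the claim.

*The hypersurface.* Choose $a\ge2$ such that $a(p\xi+\Theta)$ is very ample over $\mathbb P^1$, and put
$$\mathcal M=2(p\xi-p\Phi)+a(p\xi+\Theta).$$
Since $a(p\xi+\Theta)$ is globally generated, there are sections $s_1,\dots,s_l$ of $\mathcal M$ with base ideal $\mathfrak a^2$. Take forms $P_1,\dots,P_l$ of degree $N+2$ as in Lemma 2.3, and let
$$X=\Big\{\sum s_jP_j=0\Big\}\subset Q\times\mathbb P^N .$$

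This is a relative Cartier divisor over $\mathbb P^1$. Away from the zeros of $\mathfrak a$, the map $X_c\to Q_c$ is flat with normal fibers. The rest of $X_c$ has codimension $n-1\ge2$. So $X_c$ is normal, and it is connected because it is an ample divisor. It is lc by the claim and Lemma 2.4. By adjunction,
$$\omega_{X/\mathbb P^1}\cong\mathcal O\big((ap-3)\xi+a\Theta\big)\boxtimes\mathcal O(1),$$
which is $f$-ample. Each $X_c$ is a very ample divisor in the smooth variety $Q_c\times\mathbb P^N$. The general member of its linear system is smooth, with ample canonical bundle.

Finally, fix $t\in\mathbb P^N$ and embed $\Xi$ in $Q_0\times\{t\}\subset X$. The section $w$ has no zeros on $Q_0$, and $\Xi$ maps to a single point of $A'\times\mathbb P^N$. Hence $\omega_{X/\mathbb P^1}\otimes\Theta^{-1}$ has a section with no zeros on $\Xi$, and Lemma 2.1 applies. ∎

## 4. Applications to moduli

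### 4.1. Canonical limits: proof of Theorem 1.3

Take $V$ from Example B, and put $W=A'\times V^{(p)}$. Then $M$ is finite over $W\times F$. Choose $a\ge3$ such that the pullback of $\Theta^a\boxtimes\mathcal O(a)$ to $M$ is very ample over $F$. Let $s_1,\dots,s_l$ be a basis of $H^0(W,\Theta^a\boxtimes\mathcal O(a))$, and take $P_1,\dots,P_l$ as in Lemma 2.3. The hypersurface
$$\mathcal H=\Big\{\sum s_jP_j=0\Big\}\subset W\times\mathbb P^N$$
is faithfully flat over $W$, with normal fibers. Define
$$X=M\times_W\mathcal H,\qquad L=\Theta^a\otimes\mathcal O_{V^{(p)}}(a-2)\otimes\mathcal O_{\mathbb P^N}(1)\otimes\mathcal O_F\big((p-1)H\big).$$
Then $f:X\to F$ is flat and projective, and $L$ is $f$-ample.

Proposition 3.2 with $B=\Gamma$ and $\Delta=t$, followed by Lemma 2.4, proves (2).

The same results with $B$ a point $z\notin\Sigma$ show that $X_z$ is normal and lc, with $\omega_{X_z}=L_z$. The action on $A\times V$ is free at such $z$, so $M_z$ is smooth. Now $X_z$ is a very ample divisor in $M_z\times\mathbb P^N$. The general member of its linear system is smooth and canonically polarized, which proves (1).

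Put $Y=(A\times V_0)\times_W\mathcal H$. Since $V_0$ is lc, Lemma 2.4 shows that $Y$ is a normal stable variety. By flat base change, Proposition 3.1(3) gives a finite morphism $Y\times\Sigma\to X_\Sigma$ that is injective on structure sheaves, also fiberwise. On each fiber it is an isomorphism outside a subset of codimension $p\ge2$, but it is not an isomorphism. This proves (3).

Since $H$ is trivial on $\Sigma$, the pullback of $L$ to $Y\times\Sigma$ is $\omega_Y\boxtimes\mathcal O_\Sigma$. Hence $(L|_{X_\Sigma})^{n+1}=0$, and
$$(f_\Sigma)_*(L^m|_{X_\Sigma})\subset H^0(Y,\omega_Y^m)\otimes\mathcal O_\Sigma .$$
So this pushforward is a sum of line bundles of non-positive degree.

By Proposition 3.1(2), $\Xi$ lifts to $M_\Sigma$, over a single point of $W$. It therefore lifts to $X_\Sigma$, over a single point of $\mathcal H$. On $X_\Sigma$, the bundle $L\otimes\Theta^{-1}$ is pulled back from a globally generated line bundle on $\mathcal H$. By Lemma 2.1 the pushforward has $\mathcal O(-1)$ as a quotient. It is therefore non-trivial, and its degree is negative. ∎

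### 4.2. Stable threefolds: proof of Theorem 1.4

Let $p=2$. In this characteristic a node can be obtained by gluing a divisor along a purely inseparable map of degree two; see Posva [Pos21]. We fix the normalization and vary this map.

*A pencil of inseparable maps.* Let $D\subset\mathbb P^3$ be a smooth quintic, and let $D'\subset P'$ be the Frobenius twist of $D\subset\mathbb P^3$. We regard $\mathcal O_{P'}\subset\mathcal O_{\mathbb P^3}$ and $\mathcal O_{D'}\subset\mathcal O_D$ as the subsheaves of squares.

For $g\in\Lambda=H^0(D,\mathcal O(2))$, the differential $dg\in H^0(D,\Omega_D(2))$ is well defined. The space $\Lambda$ generates $2$-jets. So the incidence variety $\{(g,x):dg(x)=0\}$ is irreducible of dimension $\dim\Lambda$. It contains a pair for which $x$ is an isolated zero: take the $2$-jet $t_1t_2$. The pairs with a non-isolated zero therefore form a closed set of dimension at most $\dim\Lambda-1$, whose image in $\Lambda$ has codimension at least two. Hence there is a pencil $g_c=c_1g_1+c_2g_2$ such that every $dg_c$ has finitely many zeros.

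Consider the subalgebra generated locally by $g_c$:
$$\mathcal B=\mathcal O_{D'\times\mathbb P^1}\oplus\big(\mathcal O_{D'}(-1)\boxtimes\mathcal O(-1)\big)\subset\mathcal O_{D\times\mathbb P^1}.$$
The inclusion is injective on each fiber. The algebra $\mathcal B_c$ is Cohen–Macaulay, and it is regular where $dg_c\neq0$. So it is normal.

*The threefolds.* Define $X$, finite over $P'\times\mathbb P^1$, by
$$\mathcal O_X=\ker\big(\mathcal O_{\mathbb P^3\times\mathbb P^1}\to\mathcal O_{D\times\mathbb P^1}/\mathcal B\big).$$
Both sheaves are flat over $\mathbb P^1$, and the map is surjective. So $X$ is flat, and its formation commutes with passing to fibers. Since $\mathcal B_c$ is normal, $\mathcal O_D/\mathcal B_c$ is torsion-free on $D'$. By the depth lemma $X_c$ is $S_2$.

At a point of $D$ where $dg_c\ne0$, choose local coordinates $g,u,w$ on $\mathbb P^3$ such that $D=\{w=0\}$ and $g$ lifts $g_c$. The ring $R=\mathcal O_{P'}[g,w]$ is regular, and with $z=uw$ we have
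$$\mathcal O_{X_c}=R\oplus Rz=R[z]/(z^2-u^2w^2).$$
The element $u^2$ is not a square in the fraction field of $\mathcal B_c$. So $X_c$ has a node at the generic point of the image of $D$. The dualizing sheaf is generated by
$$dg\wedge dz\wedge dw/w^2=dg\wedge du\wedge dw/w .$$

This calculation also works relatively over $\mathbb P^1$. So, outside a set finite over $\mathbb P^1$, the sheaf $\omega_{X/\mathbb P^1}$ is invertible and pulls back to $\omega_{\mathbb P^3}(D)\boxtimes\mathcal O=\mathcal O(1)\boxtimes\mathcal O$. Squares of functions on $\mathbb P^3\times\mathbb P^1$ lie in $\mathcal O_X$. Squaring transition functions therefore gives
$$\omega^{[2]}_{X/\mathbb P^1}\cong\mathcal O_{P'}(1)|_X .$$
Thus each $X_c$ is a stable threefold, with normalization $\mathbb P^3$ and conductor $D$, and $K_{X/\mathbb P^1}^4=0$.

*The pushforwards.* Twist the sequence
$$0\to\mathcal O_{\mathbb P^3}(-D)\boxtimes\mathcal O\to\mathcal O_X\to\mathcal B\to0$$
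by $\mathcal O_{P'}(j)$ and push it forward. Since $H^1(\mathbb P^3,\mathcal O(2j-5))=0$, we obtain
$$\deg f_*\omega^{[2j]}_{X/\mathbb P^1}=-h^0\big(D',\mathcal O(j-1)\big)<0\qquad(j\ge1).$$

*Variation.* For $c\ne c'$, the forms $dg_c$ and $dg_{c'}$ are not proportional over $k(D)$. Indeed, both have isolated zeros, so the factor would be constant, and then some member of the pencil would have zero differential. Hence the fields $k(D)^2(g_c)$ are pairwise distinct.

An isomorphism $X_c\cong X_{c'}$ induces an automorphism of $(\mathbb P^3,D)$ that carries one of these fields to the other. The group of such automorphisms is finite [MM64]. So each isomorphism class occurs finitely many times. ∎

## 5. Questions

For $p>5$, semi-positivity holds for stable surfaces [Pat17], and by Theorem 1.1 it fails from dimension $8$ on. We have not settled the dimensions in between.

**Question 5.1.** Is $f_*\omega_{X/Y}^{[m]}$ nef for large, divisible $m$, for every family of stable threefolds in characteristic $p>5$?

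In odd characteristic, our examples with negative determinant have non-$S_2$ fibers.

**Question 5.2.** For odd $p$, is the CM degree positive on every non-isotrivial family of stable varieties over a projective curve?
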